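\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Diff}{{\rm Diff}\,}
\newcommand{\Fix}{{\rm Fix}\,}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\id}{{\rm id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Non-recurrent points and solvability]{Non-recurrent points and solvability for groups of smooth and holomorphic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group of germs of $C^\infty$ diffeomorphisms of $(\R^n,0)$ with locally discrete orbits has a virtually solvable group of Taylor series. For a non-solvable group of germs of biholomorphisms of $(\C^n,0)$ tangent to the identity, we show that all non-recurrent points near the origin lie in a single proper analytic set. This answers a question of Rebelo and Reis in every dimension, and the result extends to groups with arbitrary linear parts.
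\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of points at which a group of local diffeomorphisms fails to be recurrent. We strengthen the two main theorems of Rebelo and Reis \cite{RR}, together with their higher dimensional versions due to Rib\'on \cite{Ri}. The statements come first, and they are compared with earlier work afterwards.

Let $\Diff(\R^n,0)$ be the group of germs of $C^\infty$ diffeomorphisms fixing $0\in\R^n$, and let $\Diff(\C^n,0)$ be the group of germs of biholomorphisms fixing $0\in\C^n$. A subgroup $G$ of either group acts near the origin through a pseudogroup $\calG$ containing a representative of each of its elements. A point is {\it recurrent}\, if it is not isolated in its orbit, and $\Omega(\calG)$ denotes the set of non-recurrent points. We say that $G$ has {\it locally discrete orbits}\, if some such $\calG$ has no recurrent point; see Section~2.1. Groups are not assumed to be finitely generated.

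\vspace{0.2cm}

\noindent {\bf Theorem~A}. {\sl Let $G$ be a group of germs of $C^\infty$ diffeomorphisms of $(\R^n,0)$ with locally discrete orbits. Then the group formed by the Taylor series of the elements of $G$ is virtually solvable.}

\vspace{0.2cm}

\noindent {\bf Remark}. For holomorphic, real analytic or quasi-analytic germs, the conclusion says that $G$ is virtually solvable. For general smooth germs the passage to Taylor series cannot be avoided, even with two generators in dimension one (Example~\ref{towers}).

\vspace{0.2cm}

The second theorem locates the non-recurrent points. Choose a maximal flag of subspaces invariant under the linear parts of $G$, and let $\rho(g)$ be the automorphism induced by $D_0g$ on the direct sum of the successive quotients. The closure of $\rho(G)$ in the usual topology is a Lie group. We denote by $G^\circ$ the normal subgroup of those $g\in G$ for which $\rho(g)$ lies in the identity component of this closure. Thus $G^\circ=G$ when all the elements of $G$ are tangent to the identity. We write $D^jH$ for the $j$-th derived group of a group $H$. If $H\subset\Diff(\C^n,0)$, then $\Fix(H)$ is the germ of analytic set formed by the common fixed points of its elements.

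\vspace{0.2cm}

\noindent {\bf Theorem~B}. {\sl Let $G$ be any subgroup of $\Diff(\C^n,0)$, represented by a pseudogroup $\calG$. Then, in a neighborhood of the origin,
$$
\Omega(\calG)\subset \Fix(D^{2n}G^\circ)\, .
$$
In particular, if $G$ is a non-solvable group of germs tangent to the identity, then every point near the origin and outside one proper analytic set is recurrent.}

\vspace{0.2cm}

\noindent {\bf Remark}. The analytic germ on the right does not depend on $\calG$. For a finitely generated non-solvable group tangent to the identity in dimension two, the set of non-recurrent points is itself analytic (Corollary~\ref{dimtwo}). This is no longer so in dimension three (Example~\ref{dimthree}).

\vspace{0.2cm}

Let us place these statements in context. In one complex variable, the dynamics of non-solvable groups is described by the work of Shcherbakov \cite{Sh} and Nakai \cite{Na}. Rebelo and Reis \cite{RR} proved that a subgroup of $\Diff(\C^2,0)$ with locally discrete orbits is virtually solvable. They also proved that, for a non-solvable subgroup tangent to the identity, the non-recurrent points lie in a {\it countable union}\, of proper analytic sets, and they asked whether one analytic set always suffices. Rib\'on \cite{Ri} extended both theorems to $\Diff(\C^n,0)$; see also \cite{Ri2} for the finer structure of groups all of whose orbits are finite. He obtains a countable union of analytic sets in three situations, to which the other cases of \cite[Theorem~1]{Ri} reduce:
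\begin{itemize}
\item $G$ is unipotent and non-solvable;
\item $G$ is not virtually solvable and all eigenvalues of its linear parts have modulus one;
\item the closure of the group of linear parts has non-solvable identity component.
\end{itemize}
In each of them $G^\circ$ is non-solvable (by Kolchin's theorem, by Lemma~\ref{bounded}, and by density, respectively). So in all these cases Theorem~B replaces the countable union, which a priori may be dense, by one explicit analytic set. Theorem~A removes analyticity from \cite[Theorem~A]{RR} and \cite[Theorem~2]{Ri}.

The difference matters for foliations. A leaf is proper, that is, embedded, exactly when the corresponding holonomy orbit is locally discrete. Hence Theorem~A says that a $C^\infty$ foliation whose leaves are all proper has virtually solvable formal holonomy groups, in any codimension. For a holomorphic foliation, Theorem~B forces $G^\circ$ to be solvable as soon as the proper leaves meet the transversal in a set which is Zariski dense at the base point. A countable family of compact or closed leaves can satisfy this condition, and the earlier theorems say nothing about such a family.

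The proofs in \cite{RR} and \cite{Ri} follow Ghys \cite{Gh}. Iterated commutators of holomorphic maps close to the identity converge to the identity, and an algebraic argument shows that they do not all become trivial. This gives no control on the fixed points of the commutators, and it relies on Cauchy estimates. We also iterate commutators, but we follow the displacement of one given point. The outcome is Theorem~\ref{criterion}, a kind of Margulis lemma for a single orbit, which needs neither analyticity nor a common fixed point. If maps close to the identity move a non-recurrent point by at most $d$, then their commutator of depth $2n$ moves it by at most $d^B$, where $B$ is as large as we wish. Theorem~B comes from comparing this inequality with the Nullstellensatz.

Two questions are left open. The number $2n$ in Theorem~B cannot be replaced by $n-1$ (Example~\ref{lengthn}), but we do not determine its best value. In the smooth case we prove that the elements of $D^{2n}G^\circ$ are infinitely tangent to the identity along $\Omega(\calG)$ (Proposition~\ref{flat}). So $\Omega(\calG)$ has density zero at the origin if the Taylor series of $G^\circ$ form a non-solvable group, but we do not know whether it then has measure zero near the origin.

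Section~2 fixes the notation and states the two technical results, Theorem~\ref{criterion} and Proposition~\ref{gap}. Theorems~A and~B are deduced from them in Section~3, and Section~4 contains corollaries and examples. The technical results are proved in Sections~5, 6 and~7, which do not depend on Sections~3 and~4.

\section{Basic notions}

Throughout, $\K$ is $\R$ or $\C$, and {\it smooth}\, means $C^\infty$ if $\K=\R$ and holomorphic if $\K=\C$. Vectors carry the maximum norm $|\cdot|$ and matrices carry the associated operator norm. We set $P_s=\{x\in\K^n \, ;\ |x|<s\}$ and
$$
c=2n\, ,\qquad N=2^c\, .
$$

\subsection{Pseudogroups and a criterion for recurrence}

\begin{defi}
A pseudogroup $\calG$ of local diffeomorphisms of an open neighborhood $U$ of the origin {\it represents}\, a group $G\subset\Diff(\K^n,0)$ if every element of $G$ is the germ at $0$ of an element of $\calG$. The orbit of $p\in U$ is the set of its images under the elements of $\calG$ defined at $p$. The point $p$ is {\it recurrent}\, if it is a limit of points of its orbit different from $p$. The remaining points of $U$ form the set $\Omega(\calG)$.
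\end{defi}

The basic example is the pseudogroup $G_U$ generated on $U$ by representatives of finitely many generators of $G$. There a word is defined at $p$ when the successive images of $p$ stay in $U$. Note that a pseudogroup representing $G$ also represents every subgroup of $G$.

We write $[f,g]=fgf^{-1}g^{-1}$ and define the word $\delta_j$ in $2^j$ letters by $\delta_0(g_1)=g_1$ and
$$
\delta_{j+1}(g_1,\ldots,g_{2^{j+1}})=[\delta_j(g_1,\ldots,g_{2^j}),\,\delta_j(g_{2^j+1},\ldots,g_{2^{j+1}})]\, .
$$
It has length $4^j$, and its values on a group $H$ generate $D^jH$. The word $\delta_{2c}$ has $N^2$ letters and is obtained by substituting $N$ copies of $\delta_c$ into $\delta_c$.

Let $g=(g_1,\ldots,g_N)$ be a tuple of smooth maps $P_s\to\K^n$. We denote by $\|g\|_{r,s}$ the supremum on $P_s$ of the norms of all partial derivatives of order at most $r$ of the maps $g_i-\id$, and we use the same notation for a single map. When $\|g\|_{1,s}$ is small, the $g_i$ are diffeomorphisms onto their images. The {\it displacement}\, of $g$ is
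$$
d(g)=\max_i|g_i(0)|\, .
$$
For a word $w$ in $N$ letters and their inverses, $w(g)$ is the corresponding element of the pseudogroup generated by $g$ on $P_s$. If $w$ is a tuple of words, then $w(g)$ is the corresponding tuple of maps.

\begin{theorem}
\label{criterion}
For every integer $B\ge1$ there are $r\geq2$ and $\varepsilon>0$, depending only on $n$ and $B$, with the following property. If an $N$-tuple $g$ satisfies
$$
\|g\|_{r,1}\le\varepsilon\qquad\text{and}\qquad |\delta_c(g)(0)|\ge d(g)^B>0\, ,
$$
then the origin is recurrent for the pseudogroup generated by $g$ on $P_1$.
\end{theorem}

The main step in its proof is the next proposition, which will also be used on its own. It is essential that $K$ does not depend on $B$.

\begin{prop}
\label{gap}
There is an integer $K\geq 1$, depending only on $n$, such that for every integer $B\ge1$ there are $r\geq2$, $L\geq1$ and $\eta>0$ with the following property. If an $N$-tuple $g$ satisfies $\|g\|_{r,1/2}\le\eta$ and $|\delta_c(g)(0)|\ge d(g)^B$, then there is an $N^2$-tuple $w$ of words of length at most $L$ for which
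$$
|\delta_{2c}(w(g))(0)|\ge|\delta_c(g)(0)|^K\, .
$$
\end{prop}

\subsection{Some estimates for words}

Part~(b) of the following lemma will take the place of the Cauchy estimates.

\begin{lemma}
\label{words}
Given $r\ge2$ and $L\ge1$, there are $\eta>0$, $C\ge1$ and $0<\mu\leq1/4$ such that the following holds whenever $s\in\{1/2,1\}$, $\|g\|_{r,s}\le\eta$, and $w$ is a word of length at most $L$.
\begin{itemize}
\item[(a)] The map $h=w(g)$ is defined on $P_{s/2}$, with $\|h\|_{r,s/2}\le C\|g\|_{r,s}$ and $|h(0)|\le C\,d(g)$.
\item[(b)] If $w$ lies in the derived group of the free group, then $|h(0)|\le d(g)$, and the map $h^\mu(x)=\mu^{-1}h(\mu x)$ satisfies $\|h^\mu\|_{r,1}\le\|g\|_{r,s}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\epsilon=\|g\|_{r,s}$ and $d=d(g)\le\epsilon$. Implied constants depend only on $n$, $r$ and $L$. For small $\epsilon$, the image of $g_i$ contains $P_{s-\epsilon}$ and $g_i^{-1}$ is $O(\epsilon)$-close to the identity in the $C^r$ norm. Each letter moves points by at most $\epsilon$, so $h$ is defined on $P_{s/2}$, and the chain rule gives $\|h\|_{r,s/2}=O(\epsilon)$. The maps $g_i^{\pm1}$ are $2$-Lipschitz on $P_{s/2}$ and move the origin by $O(d)$. Hence all the successive images of the origin have norm $O(d)$. This proves~(a).

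At each of these images $x$ we have
$$
g_i^{\pm1}(x)=x\pm g_i(0)+O(\epsilon d)\, ,\qquad D_xg_i^{\pm1}=I\pm(D_0g_i-I)+O(\epsilon^2)\, .
$$
In case~(b) the exponents of each letter add up to zero. Therefore $h(0)=O(\epsilon d)$ and $D_0h=I+O(\epsilon^2)$. For $\mu\le1/4$, the derivatives of $h^\mu$ of orders $2,\ldots,r$ are $O(\mu\epsilon)$ on $P_1$. It follows that $\|h^\mu\|_{r,1}\le C'(\mu\epsilon+\epsilon^2/\mu)$, with $C'\geq2$ independent of $\mu$. Take $\mu=1/(2C')$ and then $\eta\le\mu^2$ small enough.
\end{proof}

\section{Proof of Theorems~A and~B}

In this section Theorem~\ref{criterion} and Proposition~\ref{gap} are assumed. Fix a group $G\subset\Diff(\K^n,0)$, a pseudogroup $\calG$ on $U$ representing it, and the homomorphism $\rho$ of the introduction. In a basis adapted to the flag, $D_0g$ is block triangular and $\rho(g)$ is its block diagonal part.

Call a subgroup $H\subset G$ {\it connected}\, if the closure of $\rho(H)$ is connected. The group $G^\circ$ is connected, because the identity component of a Lie group is open. Since the derived group of a connected topological group is connected, all the groups $D^jG^\circ$ are connected too. For a neighborhood $W$ of the identity matrix, put
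$$
H_W=\{h\in H\, ;\ \rho(h)\in W\}\, .
$$
If $H$ is connected, then $H_W$ generates $H$. Indeed, the image of the subgroup $H'$ generated by $H_W$ has open closure in $\overline{\rho(H)}$, and hence is dense. So for every $h\in H$ there is $h'\in H'$ with $h'^{-1}h\in H_W$.

Let $\mathfrak m$ be the maximal ideal of the ring of smooth function germs at the origin. Let $\mathcal I(H)$ be the ideal generated by the components of the maps $h-\id$, $h\in H$. When $\K=\C$, its zero set is $\Fix(H)$.

\begin{lemma}
\label{ideal}
Let $H$ be connected and let $W$ be any neighborhood of the identity. Let $J$ be the ideal generated by the components of $\delta_c(h)-\id$, for $h\in(H_W)^N$. Then $\mathcal I(D^cH)\subset J+\mathfrak m^m$ for every $m$. If $\K=\C$, then $\mathcal I(D^cH)=J$.
\end{lemma}

\begin{proof}
Fix $m$. For each symmetric neighborhood $W'\subset W$ of the identity, consider the Zariski closure of the image of $H_{W'}$ in the algebraic group of invertible $m$-jets. By Noetherianity one of these closures, say the closure $Y$ given by $W_0$, is minimal. Any symmetric neighborhood $W_1$ with $W_1W_1\subset W_0$ gives the same closure, so $YY\subset Y$. As $H_{W_0}$ is symmetric and generates $H$, the set $Y$ contains the $m$-jets of all the elements of $H$. Thus the jets of $H_W$ are Zariski dense in those of $H$.

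The condition that the components of $\delta_c(h)-\id$ lie in $J+\mathfrak m^m$ is Zariski closed in the $m$-jets of $h_1,\ldots,h_N$. Hence it holds for all $h\in H^N$. Moreover, the germs $g$ for which the components of $g-\id$ lie in a given ideal form a group, since that ideal then contains $\varphi\circ g-\varphi$ for every function $\varphi$. The first assertion follows because the values of $\delta_c$ generate $D^cH$. The second one follows from Krull's intersection theorem.
\end{proof}

\begin{lemma}
\label{local}
For every $B\ge1$ there is a neighborhood $W$ of the identity with the following property. Let $H$ be a subgroup of $G$ and let $h\in(H_W)^N$. Then there is a constant $C$ such that
\begin{equation}
|\delta_c(h)(p)-p|\le C\max_i|h_i(p)-p|^B \label{localineq}
\end{equation}
for all $p\in\Omega(\calG)$ close enough to the origin. If $\K=\C$, the same holds for all $p\in\Fix(D^{2c}H)$ close enough to the origin.
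\end{lemma}

\begin{proof}
Choose $r$ and $\varepsilon=\eta$ that serve for $B$ in both Theorem~\ref{criterion} and Proposition~\ref{gap}. Let $W=\{A\, ;\ \|A-I\|<\varepsilon/4\}$. Rescaling the blocks of the basis makes the off-diagonal blocks of the finitely many matrices $D_0h_i$ as small as we wish, and leaves the diagonal blocks unchanged. After a further homothety, the $h_i$ have representatives in $\calG$ defined on $P_2$ with $\|h\|_{r,2}\le\varepsilon$. This linear change of coordinates only affects the constant $C$.

For $p\in P_1$ put $g_i(x)=h_i(p+x)-p$, so that $\|g\|_{r,1}\le\varepsilon$. Suppose that $|\delta_c(g)(0)|>d(g)^B$. Then $d(g)>0$, and $p$ is recurrent by Theorem~\ref{criterion}. Moreover, by Proposition~\ref{gap}, the point $p$ is moved by one of finitely many fixed elements $\delta_{2c}(w(h))$ of $D^{2c}H$. This proves both assertions.
\end{proof}

Say that a function germ $\varphi$ is {\it flat along}\, a set $X$ if, for every $B$, we have $\varphi(p)=O(|p|^B)$ as $p\to0$ in $X$.

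\begin{prop}
\label{flat}
Every $\varphi\in\mathcal I(D^cG^\circ)$ is flat along $\Omega(\calG)$. If $\K=\C$, we also have $\Fix(D^{2c}G^\circ)=\Fix(D^cG^\circ)$.
\end{prop}

\begin{proof}
Given $B$, take $W$ from Lemma~\ref{local}. By Lemma~\ref{ideal}, modulo $\mathfrak m^B$ the function $\varphi$ is a finite combination of components of maps $\delta_c(h)-\id$ with $h\in(G^\circ_W)^N$. Since $h_i(p)-p=O(|p|)$, inequality~(\ref{localineq}) gives $\varphi(p)=O(|p|^B)$ on $\Omega(\calG)$.

If $\K=\C$, the same argument shows that $\varphi$ is flat along $\Fix(D^{2c}G^\circ)$. It therefore vanishes on every germ of holomorphic curve through the origin in this set, and hence on the whole set by the curve selection lemma. This gives one inclusion, and the other one is obvious.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $H=D^cG^\circ$, which is a connected group. Choose generators $\varphi_1,\ldots,\varphi_s$ of $\mathcal I(H)$ and set $\Phi=\max_j|\varphi_j|$. By Proposition~\ref{flat}, the ideals $\mathcal I(H)$ and $\mathcal I(D^cH)$ have the same zero set. R\"uckert's Nullstellensatz provides $B\geq1$ such that $\varphi_j^B\in\mathcal I(D^cH)$ for all $j$.

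Now let $W$ be given by Lemma~\ref{local} for the exponent $B+1$. By Lemma~\ref{ideal}, the ideal $\mathcal I(D^cH)$ is generated by the components of $\delta_c(h)-\id$, with $h$ ranging over a finite subset of $(H_W)^N$. The components of each $h_i-\id$ lie in $\mathcal I(H)$. Hence, for $p\in\Omega(\calG)$ close to the origin,
$$
\Phi(p)^B\le C_1\max_h|\delta_c(h)(p)-p|\le C_2\max_{h,i}|h_i(p)-p|^{B+1}\le C_3\,\Phi(p)^{B+1}\, .
$$
Since $C_3\Phi<1$ near the origin, we get $\Phi(p)=0$, that is, $p\in\Fix(H)$.
\end{proof}

For Theorem~A we must also deal with the linear parts. The first lemma is a classical argument going back to Burnside.

\begin{lemma}
\label{bounded}
If all the eigenvalues of the linear parts of $G$ have modulus one, then $G^\circ$ has finite index in $G$.
\end{lemma}

\begin{proof}
The $\K$-algebra spanned by $\rho(G)$ has a faithful semisimple module, so it is semisimple, and the form ${\rm tr}(AA')$ is non-degenerate on it. Take a basis $A_1,\ldots,A_m$ of this algebra contained in $\rho(G)$. The coordinates ${\rm tr}(AA_j)$ are bounded by $n$ for $A\in\rho(G)$. So the closure of $\rho(G)$ is a compact Lie group, and it has finitely many components.
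\end{proof}

The second lemma adapts to smooth germs the treatment of hyperbolic elements in \cite{RR} and \cite{Ri}. In particular, the minimality argument at the end is taken from \cite{RR}.

\begin{lemma}
\label{hyperbolic}
Let $\K=\R$ and suppose that the group $\Lambda$ of linear parts of $G$ has connected Zariski closure in ${\rm GL}(n,\C)$. If some $f\in D^1G$ has an eigenvalue of modulus different from one, then $\calG$ has a recurrent point.
\end{lemma}

\begin{proof}
Let $F=D_0f$. As $\det F=1$, the least modulus $\lambda$ of an eigenvalue of $F$ is smaller than one. Write $\R^n=E_1\oplus E_2$, where $E_1$ is the $F$-invariant subspace corresponding to the eigenvalues of modulus $\lambda$ and $E_2$ corresponds to the others. For this proof, choose norms on $E_1$ and $E_2$ such that
$$
|F^{-1}x_1|\ge a|x_1|\, ,\qquad |F^{-1}x_2|\le b|x_2|\, ,\qquad a>\max(1,b)\, .
$$
For $x=x_1+x_2\neq0$, define the slope $\sigma(x)=|x_2|/|x_1|\in[0,\infty]$.

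Let $v\in E_1\setminus\{0\}$. The span of $\Lambda v$ is $\Lambda$-invariant, so $F$ has determinant one on it, and it is not contained in $E_1$. Thus the conditions $Av\in E_1$ and $Av\in E_2$ define proper Zariski closed subsets of the irreducible set $\Lambda$, and some $A\in\Lambda$ satisfies $0<\sigma(Av)<\infty$. By compactness of the unit sphere of $E_1$, there is $\kappa$ such that
\begin{equation}
\text{for every } v\in E_1\setminus\{0\} \text{ there is } g\in G \text{ with } 0<\sigma(D_0g\, v)<\kappa\, . \label{slope}
\end{equation}

Consider the truncated cone $Q=\{|x_2|\le\kappa|x_1|,\ |x_1|\le R\}$. As $x\to0$ in $Q\setminus\{0\}$ we have
\begin{equation}
\sigma(f^{-1}(x))\le (b/a)\,\sigma(x)+o(1)\, . \label{cone}
\end{equation}
Fix $R$ so small that representatives of $f^{\pm1}$ in $\calG$ are defined near $Q$ and that, on $Q\setminus\{0\}$,
$$
\sigma(f^{-1}(x))\le\kappa\qquad\text{and}\qquad a'|x_1|\le|(f^{-1}(x))_1|\le a''|x_1|
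$$
for some constants $1<a'<a''$. Let $X$ be the compact set of points whose forward orbit under $f$ stays in $Q$. Then $f(X)\subset X$, and $f^j(x)\to0$ for $x\in X$. Put $X_0=\{x\in X\, ;\ |x_1|\ge R/a''\}$.

Let $q_j\to0$ be a sequence in $Q\setminus\{0\}$, and let $q_j'$ be the last point of the backward orbit of $q_j$ before it leaves $Q$. The number of iterations tends to infinity, and the first component of $q'_j$ has norm at least $R/a''$. So all limit points of the sequence $q_j'$ lie in $X_0$. In particular $X_0\neq\emptyset$. Next, let $\sigma^*\le\kappa$ be the upper limit of $\sigma(x)$ as $x\to0$ in $X\setminus\{0\}$. Applying~(\ref{cone}) at $f(x)$ gives $\sigma^*\le(b/a)\sigma^*$, so $\sigma^*=0$.

We claim that the orbit of every $p\in X_0$ has an accumulation point in $X_0$. Since $\sigma^*=0$, along a subsequence the directions of $f^j(p)$ converge to the direction of some $v\in E_1\setminus\{0\}$. Take $g$ as in~(\ref{slope}) and put $q_j=g(f^j(p))$. The slopes of $q_j$ converge to a number in $(0,\kappa)$, so $q_j\in Q\setminus X$ for large $j$. The points $q_j'$ belong to the orbit of $p$ and lie outside $X$, while their limit points lie in $X_0$. This proves the claim.

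By Zorn's lemma and the compactness of $X_0$, there is a set $Y$ which is minimal among the closed $\calG$-invariant subsets of $U$ meeting $X_0$. Let $p\in Y\cap X_0$. The accumulation points in $U$ of the orbit of $p$ form a closed invariant subset of $Y$, which meets $X_0$ by the claim. This subset is therefore $Y$, and it contains $p$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\calG$ represent $G$ and have no recurrent point. Proposition~\ref{flat} applies to every subgroup $H$ of $G$, with $H^\circ$ defined by a maximal flag for $H$. It shows that the elements of $D^cH^\circ$ have the Taylor series of the identity.

Passing to a subgroup of finite index, we may assume that the group $\Lambda$ of linear parts of $G$ has connected Zariski closure. Let $H=D^1G$. By Lemma~\ref{hyperbolic}, all eigenvalues of the linear parts of $H$ have modulus one. By Lemma~\ref{bounded}, $H^\circ$ has finite index in $H$. Hence $D^1\Lambda$ is virtually solvable. Its Zariski closure is connected, so it is solvable, and so is $\Lambda$. Therefore some $D^kG$ is tangent to the identity. Then $(D^kG)^\circ=D^kG$, and the elements of $D^{k+c}G$ have the Taylor series of the identity.
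\end{proof}

\section{Groups with many discrete orbits, examples and complements}

A Schottky group acting linearly on $\C^2$ has discrete orbits on a dense open set. So virtual solvability cannot be deduced from the Zariski density of $\Omega(\calG)$ alone. Theorem~B shows that discrete subgroups of semisimple groups are the only obstruction.

\begin{corol}
Let $G\subset\Diff(\C^n,0)$, and suppose that the germ of $\Omega(\calG)$ is not contained in a proper analytic germ. Let $S$ be the quotient of the Zariski closure of the group of linear parts by its solvable radical. Then the natural homomorphism $\pi:G\to S$ has solvable kernel and discrete image. If all eigenvalues of the linear parts have modulus one, then $G$ is virtually solvable.
\end{corol}

\begin{proof}
By Theorem~B, $G^\circ$ is solvable, and the last assertion follows from Lemma~\ref{bounded}. The Zariski closure $R$ of $\rho(G)$ is reductive, and $S$ is its quotient by a torus which is central in the identity component $R^0$. So the commutator map of $R^0$ factors through a continuous map $S^0\times S^0\to R^0$.

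Let $\Sigma$ be the identity component of the closure of $\pi(G)$ in the usual topology, and let $H=\pi^{-1}(\Sigma)$. As $\pi(H)$ is dense in $\Sigma$, the above map sends $\Sigma\times\Sigma$ to a connected subset of $\overline{\rho(G)}$ containing the identity. Hence $D^1H\subset G^\circ$. Thus $H$ is solvable, and so are $\ker\pi\subset H$ and $\Sigma$. The complex span of the Lie algebra of $\Sigma$ is solvable and is normalized by the Zariski dense group $\pi(G)$. It is then a solvable ideal of a semisimple Lie algebra, so it is zero.
\end{proof}

In the setting of \cite{RR} the answer can be made more precise.

\begin{corol}
\label{dimtwo}
Let $f_1,\ldots,f_s\in\Diff(\C^2,0)$ be tangent to the identity and generate a non-solvable group $G$. If $U$ is small enough, the germ of $\Omega(G_U)$ at the origin is either the origin alone or a finite union of invariant analytic curves.
\end{corol}

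\begin{proof}
The germ $Z=\Fix(D^4G)$ is $G$-invariant and has dimension at most one. By Theorem~B it suffices to show that, on each branch $Y$ of $Z$, either all or none of the points $p\neq0$ near the origin are recurrent.

Some power of $f_i$ preserves the ideal of $Y$. The action of $f_i$ on jets of functions is unipotent, and a unipotent operator preserves every subspace invariant under one of its positive powers. So $f_i$ preserves $Y$. Let $\lambda$ be its multiplier on the normalization of $Y$. For all large $j$ some function has order exactly $j$ along $Y$, so $\lambda^j$ is an eigenvalue of the action on jets. Hence $\lambda=1$. The group induced on the normalization is therefore solvable and tangent to the identity. Such a subgroup of $\Diff(\C,0)$ is abelian, and it is either cyclic or contained in the flow of a holomorphic vector field $X$ vanishing at $0$; see \cite{Ec}, \cite{Lo}. In the cyclic case there is no recurrent point, by the Leau--Fatou flower theorem.

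Otherwise $f_i$ induces $\exp(t_iX)$, and $\Lambda=\sum\Z t_i$ is either non-discrete or a lattice in $\C$. Let $\theta$ be a multivalued function on a punctured disc with $X\theta=1$, and let $\tau$ be its period. Along an orbit, $\theta$ is constant modulo $\Lambda+\Z\tau$. If this group is discrete, no point of $Y$ is recurrent.

If it is not discrete, there are arbitrarily small non-zero numbers $t-m\tau$ with $t\in\Lambda$ and $m\in\Z$. When $\Lambda$ is non-discrete, we take $m=0$. Following a straight segment in $\R^s$ by a lattice path, we write $t$ as a sum of terms $\pm t_i$ with uniformly bounded partial sums. When $\Lambda$ is a lattice, consider the path described by $\theta-\theta(p)$ as the circle through $p$ is run $m$ times. We write $t$ as a sum of terms $\pm t_i$ whose partial sums follow this path at uniformly bounded distance. The flow of $X$, started close to the origin, stays in $U$ for any given bounded time. So in both cases, for $p\ne0$ close to the origin, the corresponding word is defined at $p$ and sends it to $\exp((t-m\tau)X)(p)$. Thus $p$ is recurrent.
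\end{proof}

\begin{example}
\label{dimthree}
Let $G\subset\Diff(\C^3,0)$ be generated by
$$
(x,y+x^2,z)\, ,\quad (x,y+x^3,z)\, ,\quad (x,y,z+z^2)\, ,\quad (x,y,z+z^3)\, .
$$
The last two maps have different orders of contact with the identity, so they generate a non-solvable group. A point $(x,y,0)$ near the origin is recurrent if and only if $\Z x^2+\Z x^3$ is not discrete, that is, if and only if $x\in\R\setminus\Q$. So the set of non-recurrent points is not even closed.
\end{example}

\begin{example}
\label{lengthn}
Consider the group of maps $u_k\mapsto u_k+Q_k(u_1,\ldots,u_{k-1})$, $1\leq k\leq n$, where the $Q_k$ are polynomials with integer coefficients. For $l>k$, taking the commutator of $u_l\mapsto u_l+Q$ with a translation in $u_k$ replaces $Q$ by a finite difference. By induction, the $k$-th derived group contains a positive power of each map $u_l\mapsto u_l+Q$ with $l>k$. So there is a finitely generated subgroup $G$ with $D^{n-1}G\ne\{\id\}$.

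Give weights to the variables, one after the other, so that for each generator the weighted degree of $Q_k$ is at most the weight of $u_k$. This property passes to all of $G$, so degrees are bounded on $G$. The orbit of a point of $\Q(i)^n$ then has bounded denominators, and it is discrete. Finally, put $x_1=1/u_1$ and $x_k=u_k/u_1^{m_k}$ for $k\geq2$, where the integers $m_2,\ldots,m_n$ increase fast enough. In these coordinates the generators are holomorphic at the origin and tangent to the identity, and the non-recurrent points are dense. Hence $2n$ cannot be replaced by $n-1$ in Theorem~B.
\end{example}

\begin{example}
\label{towers}
Call {\it tower}\, a family $a_1,\ldots,a_m$ of $C^\infty$ diffeomorphisms of $\R$ of the following kind. We have $a_i(x)>x$ on a bounded open interval $J_i$ and $a_i=\id$ elsewhere, and $J_{i+1}\subset(x_i,a_i(x_i))$ for some $x_i\in J_i$. This is the classical realization of an iterated wreath product of copies of $\Z$. The group generated has derived length $m$, and induction on $m$ shows that all its orbits are locally discrete. Towers can be chosen arbitrarily close to the identity. So, when $\K=\R$, the hypothesis of Theorem~\ref{criterion} cannot be weakened to $\delta_c(g)(0)\ne0$.

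Now place towers of all heights in disjoint subintervals of $(1/2,1)$, and list their elements as $b_1,b_2,\ldots$, one tower after another. Let $h(x)=2^{-k}b_k(2^kx)$ on $[2^{-k-1},2^{-k}]$, and $h=\id$ elsewhere. If $b_k\to\id$ fast enough, then $h$ is $C^\infty$ and infinitely tangent to the identity at $0$. Let $G$ be generated by $h$ and $x\mapsto x/2$. The trace of an orbit on $(1/2,1)$ lies in one orbit of the group generated by the $b_k$, and it follows that $G$ has locally discrete orbits. On the other hand, fix $m,q\ge1$. For infinitely many $k$, the maps $2^ih^q(2^{-i}x)$, $0\le i<m$, restrict to a tower on $[2^{-k-1},2^{-k}]$. So their germs generate a group of derived length at least $m$, and $G$ is not virtually solvable. Its group of Taylor series is cyclic.
\end{example}

\section{Solvable Lie algebras and matrices close to the identity}

This section contains the three tools needed for Proposition~\ref{gap}. The first one explains the number $2n$. It is a form of the known bound on the derived length of solvable Lie algebras of vector fields \cite{MR}, \cite{MP}, and we include a short proof.

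\begin{lemma}
\label{lie}
Let $\mathfrak g$ be a Lie algebra, of any dimension, over a field of characteristic zero. Let $\mathfrak h$ be a subalgebra of codimension at most $n$ which contains some term of the derived series of $\mathfrak g$. Then $D^{2n}\mathfrak g\subset\mathfrak h$.
\end{lemma}

\begin{proof}
We may extend scalars to the algebraic closure. We argue by induction on the codimension, the case $\mathfrak h=\mathfrak g$ being trivial. Suppose that there is a subalgebra $\mathfrak k$ strictly between $\mathfrak h$ and $\mathfrak g$, and put $a=\dim\mathfrak g/\mathfrak k$ and $b=\dim\mathfrak k/\mathfrak h$. By induction $D^{2a}\mathfrak g\subset\mathfrak k$ and $D^{2b}\mathfrak k\subset\mathfrak h$, and we are done.

Suppose then that $\mathfrak h$ is maximal. Dividing by the largest ideal contained in $\mathfrak h$, we may assume that $\mathfrak g$ is solvable and that $\mathfrak h$ contains no non-zero ideal. Let $\mathfrak a\ne0$ be an abelian ideal. By maximality $\mathfrak g=\mathfrak h+\mathfrak a$. The centralizer of $\mathfrak a$ in $\mathfrak h$ is then an ideal of $\mathfrak g$, so it is zero. Hence $\mathfrak h\cap\mathfrak a=0$, the space $\mathfrak a$ has finite dimension, and $\mathfrak h$ acts faithfully on it. This action is irreducible by maximality. Lie's theorem gives $\dim\mathfrak a=1$, so $\dim\mathfrak g\le2$ and $D^2\mathfrak g=0$.
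\end{proof}

The second tool passes from integer powers of a matrix to complex ones. For $\|A-I\|<1$ and $t\in\C$ we put
$$
A^t=\exp(t\log A)=\sum_{j\ge0}\binom tj(A-I)^j\, .
$$

\begin{lemma}
\label{sampling}
Let $A$ be a complex matrix of size $\Delta$ with $\|A-I\|\le1/(4\Delta)$, and let $\ell$ be a linear form on the space of matrices. Then, for $t\in\C$ with $|t|\le1$,
$$
|\ell(A^t)|\le2\cdot4^\Delta\max\{|\ell(A^m)|\, ;\ m=0,1,\ldots,\Delta-1\}\, .
$$
\end{lemma}

\begin{proof}
Denote the maximum by $\beta$, and put $E=2(A-I)$ and $v_j=\ell(E^j)$. For $j<\Delta$, the binomial formula gives $|v_j|\le4^j\beta$. The eigenvalues of $E$ have modulus at most $1/(2\Delta)$. So the moduli of the non-leading coefficients of its characteristic polynomial add up to at most $(1+1/(2\Delta))^\Delta-1<1$. By the Cayley--Hamilton theorem and induction, $|v_j|\le4^\Delta\beta$ for all $j$. Finally $\ell(A^t)=\sum_j\binom tj2^{-j}v_j$, and $|\binom tj|\le1$ when $|t|\le1$.
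\end{proof}

The third tool is a truncated form of Carleman's linearization \cite{Ca}. Fix $T\ge1$, and let $\nu$ be the number of multi-indices $\alpha\in\Z_{\ge0}^n$ of degree $|\alpha|\le T$. Put
$$
y(x)=(x^\alpha)_{|\alpha|\le T}\in\C^\nu\, ,\qquad e=y(0)=(1,0,\ldots,0)\, .
$$
To a tuple $g$ we associate the tuple of matrices $M=(M_1,\ldots,M_N)$, where the entry $(\alpha,\beta)$ of $M_i$ is the coefficient of $x^\beta$ in the Taylor expansion of $g_i(x)^\alpha$ at the origin. The row of index $0$ of $M_i$ is $(1,0,\ldots,0)$.

\begin{lemma}
\label{carleman}
Given $T$ and $L$, there is $\eta>0$ such that $\|g\|_{T+1,1/2}\le\eta$ implies $\|M_i-I\|\le L^{-2}$ for all $i$, and
$$
|y(w(g)(0))-w(M)e|\le d(g)^T
$$
for every word $w$ of length at most $L$.
\end{lemma}

\begin{proof}
Implied constants depend only on $n$, $T$ and $L$. Clearly $\|M_i-I\|=O(\eta)$. Taylor's formula gives
$$
y(g_i(x))=M_i\,y(x)+O(|x|^{T+1})\, ,\quad\text{hence}\quad y(x)=M_i^{-1}y(g_i(x))+O(|x|^{T+1})\, .
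$$
By Lemma~\ref{words}, the successive images of the origin under the letters of $w$ have norm $O(d(g))$. Applying one of these two formulas for each letter, we obtain a total error $O(d(g)^{T+1})$. Since $d(g)\le\eta$, it is at most $d(g)^T$ for small $\eta$.
\end{proof}

\section{Towards Theorem~\ref{criterion}: proof of Proposition~\ref{gap}}

We argue by contradiction. A sequence of counterexamples will produce a Lie algebra, over a field of asymptotic numbers, to which Lemma~\ref{lie} applies.

\subsection{A sequence of counterexamples}

Suppose that no integer $k\geq1$ can serve as $K$. Then for each $k$ there is $B_k$ for which the conclusion fails, however $r$, $L$ and $\eta$ are chosen. Put $T=kB_k$ and $r=T+1$, let $\nu>k$ be as in Section~5, and put $L=\nu^k$. Choose $\eta\le2^{-L}$ so small that Lemma~\ref{carleman} applies, and that Lemma~\ref{words} applies to words of length $4^{2c}L$. We obtain a tuple $g$ with $\|g\|_{r,1/2}\le\eta$ such that the number $\omega=|\delta_c(g)(0)|$ satisfies $\omega\ge d(g)^{B_k}$ and
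\begin{equation}
|\delta_{2c}(w(g))(0)|<\omega^k \label{deep}
\end{equation}
for all tuples $w$ of words of length at most $L$. In particular $\omega>0$. Lemma~\ref{words}(b) gives $\omega\le d(g)\le2^{-L}$. By Lemma~\ref{carleman},
\begin{equation}
\|M_i-I\|\le L^{-2}\, ,\qquad |y(w(g)(0))-w(M)e|\le\omega^k \label{linear}
\end{equation}
for all words $w$ of length at most $L$.

From now on $T$, $\nu$, $L$, $\omega$, $M_i$ and $e$ are regarded as sequences indexed by $k$, and the index is omitted. Fix a non-principal ultrafilter on the positive integers. An inequality between sequences is understood to hold for a set of indices in the ultrafilter. A sequence $a$ of complex numbers is {\it moderate}\, if $|a|\le\omega^{-m}$ for some $m$, and {\it negligible}\, if $|a|\le\omega^m$ for every $m$. We write $a\equiv b$ if $a-b$ is negligible. A sequence which is not negligible has a moderate inverse. So the moderate sequences modulo the negligible ones form a field $\F$ of characteristic zero. This is Robinson's asymptotic field \cite{LR}.

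The same terms apply to sequences of vectors in $\C^\nu$, of matrices, and of linear forms on matrices, by considering the largest modulus of an entry. Since $\nu$ is moderate, the operator norm gives the same notions. Moderate vectors modulo negligible ones form an $\F$-vector space $V$, on which moderate matrices act linearly.

We shall often use the following remark. Let a quantity depend continuously on a parameter in a compact set, which may vary with $k$. If it is negligible (or moderate) for every sequence of parameters, then so is its maximum. Indeed, we can choose for each $k$ a parameter at which the maximum is attained.

Let $\Gamma$ be the group of sequences of matrices of the form
$$
\gamma=M_{i_1}^{t_1}\cdots M_{i_m}^{t_m}\, ,
$$
where $m$ and $i_1,\ldots,i_m$ do not depend on $k$, and each $t_j$ is a sequence in the closed unit disc of $\C$. The elements of $\Gamma$ have bounded norm, and their row of index $0$ is $(1,0,\ldots,0)$.

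\begin{lemma}
\label{identities}
For all $\gamma_1,\ldots,\gamma_{N^2}\in\Gamma$ we have
\begin{equation}
\delta_{2c}(\gamma_1,\ldots,\gamma_{N^2})\,e\equiv e\, . \label{law}
\end{equation}
For all $\gamma\in\Gamma$ and all sequences of multi-indices $\alpha,\beta$ with $|\alpha+\beta|\le T$ we have
\begin{equation}
(\gamma e)_{\alpha+\beta}\equiv(\gamma e)_\alpha(\gamma e)_\beta\, . \label{veronese}
\end{equation}
\end{lemma}

\begin{proof}
Regard all the exponents $t_1,\ldots,t_m$ occurring in the given elements of $\Gamma$ as independent variables. Let $F(t_1,\ldots,t_m)$ be a coordinate of the difference of the two sides of~(\ref{law}), or the difference of the two sides of~(\ref{veronese}). It is a polynomial of degree at most $q$ in the entries of the matrices $M_i^{\pm t_j}$, where $m$ and $q$ do not depend on $k$. Put
$$
A=\bigotimes_{i=1}^N\,(M_i\otimes M_i^{-1})^{\otimes q}\, .
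$$
The size of $A$ is $\Delta=\nu^{2Nq}=o(L)$, and $\|A-I\|=O(L^{-2})$. So Lemma~\ref{sampling} applies to $A$ for large $k$, and $A^t$ is the corresponding tensor product of the matrices $M_i^{\pm t}$. The entry $(0,0)$ of each factor equals $1$. Hence every monomial of degree at most $q$ in the entries of the $M_i^{\pm t}$ is an entry of $A^t$. It follows that $F$ is a multilinear function of $A^{t_1},\ldots,A^{t_m}$.

Suppose that all the $t_j$ are integers in $[0,\Delta)$. Then the matrices in~(\ref{law}) and~(\ref{veronese}) are words in $M$ of length $O(\Delta)$, which is at most $L$ for large $k$. For $|x|\le1$ we have $|y(x)-e|\le|x|$ and $y(x)_{\alpha+\beta}=y(x)_\alpha\, y(x)_\beta$. Therefore (\ref{deep}) and~(\ref{linear}) give $|F|\le4\omega^k$ at these integer points. Applying Lemma~\ref{sampling} to one variable after another, we find that, for large $k$,
$$
|F|\le(2\cdot4^\Delta)^m\cdot4\omega^k\le2^L\omega^k\le\omega^{k-1}
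$$
on the whole closed unit polydisc.
\end{proof}

\subsection{From the group to the Lie algebra}

Let $\calS_0$ be the set of sequences $\gamma(\log M_i)\gamma^{-1}$, with $\gamma\in\Gamma$ and $1\le i\le N$. Define inductively
$$
\calS_{j+1}=\{XY-YX\, ;\ X,Y\in\calS_j\}\, .
$$
These sets consist of bounded sequences and are invariant under conjugation by $\Gamma$. To avoid confusion with group commutators, we write the Lie bracket of matrices as $\{X,Y\}=XY-YX$.

\begin{lemma}
\label{kills}
We have $Xe\equiv0$ for every $X\in\calS_c$.
\end{lemma}

\begin{proof}
Let $\mathfrak g\subset{\rm End}_\F(V)$ be the Lie algebra over $\F$ generated by $\calS_0$, and let $\mathfrak h$ be the subalgebra of elements annihilating $e$. By Lemma~\ref{lie}, it suffices to show that $\dim_\F(\mathfrak ge)\le n$ and that $D^{2c}\mathfrak g\subset\mathfrak h$.

The algebra $\mathfrak g$ is spanned by iterated brackets of elements of $\calS_0$. Let $Y$ be such a bracket, with $l$ factors. Replace each factor $X$ by $\exp(zX)$ and each bracket by a group commutator. This gives a sequence of entire matrix functions
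$$
\gamma_Y(z)=I+z^lY+O(z^{l+1})\, .
$$
If $X=\gamma(\log M_i)\gamma^{-1}$, then $\exp(zX)=\gamma M_i^z\gamma^{-1}$. So $\gamma_Y(z)\in\Gamma$ for every sequence $z$ in the closed unit disc. Hence the relations of Lemma~\ref{identities} hold for these functions uniformly on the disc. By Cauchy's inequalities, they also hold for each Taylor coefficient at $z=0$.

Apply this to~(\ref{veronese}) with $\gamma=\gamma_Y(z)$ and $\alpha,\beta\ne0$. The right-hand side is $O(z^{2l})$, so the coefficient of $z^l$ gives $(Ye)_{\alpha+\beta}\equiv0$. Thus the coordinates of $Ye$ of degree at least two are uniformly negligible. Its coordinate of degree zero vanishes. So in $V$ the vector $Ye$ lies in the span of the $n$ basis vectors of degree one, and $\dim_\F(\mathfrak ge)\le n$.

Next, let $Y_1,\ldots,Y_{N^2}$ be iterated brackets, and let $Y$ be obtained by bracketing them according to the pattern of $\delta_{2c}$. Such elements $Y$ span $D^{2c}\mathfrak g$. We have $\gamma_Y=\delta_{2c}(\gamma_{Y_1},\ldots,\gamma_{Y_{N^2}})$, so~(\ref{law}) gives $Ye\equiv0$.
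\end{proof}

\subsection{Back to the group}

It remains to deduce from Lemma~\ref{kills} that $\delta_c(M)e\equiv e$. The norms $\|M_i-I\|$ may be much larger than every positive power of $\omega$, so a fixed truncation of the Campbell--Hausdorff series would not suffice. We integrate along paths instead.

Let $\mathfrak s_j$ be the set of moderate sequences of matrices $X$ with the following property: if $\ell$ is a moderate sequence of linear forms and $\ell(Y)\equiv0$ for all $Y\in\calS_j$, then $\ell(X)\equiv0$. This is a complex vector space containing $\calS_j$. It has three further properties.
\begin{itemize}
\item[(i)] It is invariant under $\Ad_\gamma:X\mapsto\gamma X\gamma^{-1}$ for $\gamma\in\Gamma$, because $\calS_j$ is.
\item[(ii)] If $X,X'\in\mathfrak s_j$, then $\{X,X'\}\in\mathfrak s_{j+1}$. Indeed, let $\ell$ be negligible on $\calS_{j+1}$. For $Y\in\calS_j$, the form $\ell(\{Y,\cdot\,\})$ is negligible on $\calS_j$, and hence at $X'$. So the form $\ell(\{\,\cdot\,,X'\})$ is negligible on $\calS_j$, and hence at $X$.
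\item[(iii)] Let $X(\cdot)$ be a sequence of continuous matrix functions on $[0,1]$ with $X(s)\in\mathfrak s_j$ for every sequence $s$ in $[0,1]$. Then $\int_0^tX(s)\,ds\in\mathfrak s_j$ for every sequence $t$ in $[0,1]$. This follows from the remark on maxima in Section~6.1.
\end{itemize}

Call {\it $j$-path}\, a sequence $a$ of $C^1$ maps $[0,1]\to{\rm GL}(\nu,\C)$ with $a(0)=I$ such that, for every sequence $s$ in $[0,1]$, we have $a(s)\in\Gamma$ and $a'(s)a(s)^{-1}\in\mathfrak s_j$.

\begin{lemma}
\label{paths}
If $a$ and $b$ are $j$-paths, then $[a,b]$ is a $(j+1)$-path.
\end{lemma}

\begin{proof}
Put $X=a'a^{-1}$ and $Y=b'b^{-1}$, and fix a sequence $t$ in $[0,1]$. For $Z\in\mathfrak s_j$, properties (i)--(iii) give
$$
\Ad_{a(t)}Z-Z=\int_0^t\{X(s),\Ad_{a(s)}Z\}\,ds\in\mathfrak s_{j+1}\, ,
$$
and the same holds for $b$. The elements $\gamma\in\Gamma$ for which $\Ad_\gamma-\id$ maps $\mathfrak s_j$ into $\mathfrak s_{j+1}$ form a subgroup, by~(i), and this subgroup contains $a(t)$ and $b(t)$. Now
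$$
[a,b]'\,[a,b]^{-1}=(X-\Ad_{aba^{-1}}X)+(\Ad_aY-\Ad_{[a,b]}Y)\, ,
$$
and at time $t$ both terms on the right belong to $\mathfrak s_{j+1}$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{gap}]
Each $s\mapsto M_i^s$ is a $0$-path. By Lemma~\ref{paths}, $a(s)=\delta_c(M_1^s,\ldots,M_N^s)$ is a $c$-path. By Lemma~\ref{kills}, the form $X\mapsto(Xe)_\alpha$ is negligible on $\calS_c$ for every sequence of multi-indices $\alpha$. So $Xe\equiv0$ for all $X\in\mathfrak s_c$. It follows that
$$
(a^{-1}e)'=-a^{-1}(a'a^{-1})\,e
$$
is negligible, uniformly on $[0,1]$. Hence $a(1)^{-1}e\equiv e$, and so $\delta_c(M)e\equiv e$. By~(\ref{linear}) we get $y(\delta_c(g)(0))\equiv e$. The coordinates of degree one then show that $\omega=|\delta_c(g)(0)|$ is negligible. In particular $\omega\le\omega^2$, which is impossible since $0<\omega<1$.
\end{proof}

\section{Proof of Theorem~\ref{criterion}}

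We show that the hypothesis of the theorem reproduces itself at a smaller scale, with the same constants. Let $K$ be given by Proposition~\ref{gap}. We shall take $\varepsilon<1$, so increasing $B$ weakens the hypothesis, and we may assume that $B\ge2K+1$.

Let $r$, $L$ and $\eta$ be given by Proposition~\ref{gap} for the exponent $2B$. Let $\eta'$, $C$ and $\mu$ be given by Lemma~\ref{words} for this $r$ and for words of length at most $4^{2c}L^B$. Put
$$
\varepsilon=\min\{\eta',\ \eta/C,\ C^{-2},\ \mu^{2K}\}\, ,
$$
and call an $N$-tuple $g$ {\it good}\, if $\|g\|_{r,1}\le\varepsilon$ and $|\delta_c(g)(0)|\ge d(g)^B>0$.

\begin{lemma}
\label{step}
If $g$ is good, there is an $N$-tuple $h$ of words in $g$, defined on $P_{1/2}$, such that the tuple $h^\mu(x)=\mu^{-1}h(\mu x)$ is good.
\end{lemma}

\begin{proof}
Write $d=d(g)$. For $0\le i\le B$, let $\omega_i$ be the maximum of $|\delta_c(w(g))(0)|$ over all $N$-tuples $w$ of words of length at most $L^i$. By the hypothesis and Lemma~\ref{words}(b),
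$$
d^B\le\omega_0\le\omega_1\le\cdots\le\omega_B\le d<1\, .
$$
There is $i<B$ with $\omega_{i+1}^2\le\omega_i$, since otherwise $\omega_0<\omega_B^{2^B}\le d^B$.

Let $f=w(g)$ be a tuple realizing $\omega_i$. By Lemma~\ref{words}(a), we have $\|f\|_{r,1/2}\le\eta$ and $d(f)\le Cd\le d^{1/2}$. Hence $|\delta_c(f)(0)|=\omega_i\ge d(f)^{2B}$, and Proposition~\ref{gap} applies to $f$. It yields an $N^2$-tuple $v$ of words of length at most $L^{i+1}$ in $g$ such that
$$
|\delta_{2c}(v(g))(0)|\ge\omega_i^K\, .
$$
Split $v(g)$ into $N$ consecutive blocks of size $N$, and let $h_j$ be the value of $\delta_c$ on the $j$-th block. Then $\delta_c(h)=\delta_{2c}(v(g))$ and $d(h)\le\omega_{i+1}$. Therefore
$$
|\delta_c(h)(0)|\ge\omega_i^K\ge\omega_{i+1}^{2K}\ge d(h)^{2K}\, .
$$
Moreover $d(h)>0$, because $\delta_c(h)$ moves the origin.

By Lemma~\ref{words}(b) we have $\|h^\mu\|_{r,1}\le\varepsilon$, and in particular $d(h^\mu)\le\mu^{2K}$. Since $d(h)=\mu\, d(h^\mu)$, we conclude that
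$$
|\delta_c(h^\mu)(0)|=\mu^{-1}|\delta_c(h)(0)|\ge\mu^{2K-1}d(h^\mu)^{2K}\ge d(h^\mu)^{2K+1}\ge d(h^\mu)^B>0\, .
$$
So $h^\mu$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Starting from a good tuple $g$, repeated use of Lemma~\ref{step} gives good tuples $g^{(1)},g^{(2)},\ldots$ on $P_1$. For every $j$ and $i$, the map $x\mapsto\mu^jg_i^{(j)}(\mu^{-j}x)$ belongs to the pseudogroup generated by $g$. Since $0<d(g^{(j)})\le\varepsilon$, the orbit of the origin contains a point $p_j$ with $0<|p_j|\le\mu^j\varepsilon$. Hence the origin is recurrent.
\end{proof}

\begin{thebibliography}{Ri2}

\bibitem[Ca]{Ca} T. Carleman, Application de la th\'eorie des \'equations int\'egrales lin\'eaires aux syst\`emes d'\'equations diff\'erentielles non lin\'eaires, {\it Acta Math.} {\bf 59} (1932), 63--87.

\bibitem[Ec]{Ec} J. \'Ecalle, Th\'eorie it\'erative: introduction \`a la th\'eorie des invariants holomorphes, {\it J. Math. Pures Appl.} {\bf 54} (1975), 183--258.

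\bibitem[Gh]{Gh} \'E. Ghys, Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e, {\it Bol. Soc. Brasil. Mat.} {\bf 24} (1993), 137--178.

\bibitem[LR]{LR} A. H. Lightstone and A. Robinson, {\it Nonarchimedean fields and asymptotic expansions}, North-Holland, 1975.

\bibitem[Lo]{Lo} F. Loray, Pseudo-groupe d'une singularit\'e de feuilletage holomorphe en dimension deux, {\it Ensaios Matem\'aticos} {\bf 36} (2021).

\bibitem[MP]{MP} Ie. O. Makedonskyi and A. P. Petravchuk, On nilpotent and solvable Lie algebras of derivations, arXiv:1305.1174.

\bibitem[MR]{MR} M. Martelo and J. Rib\'on, Derived length of solvable groups of local diffeomorphisms, arXiv:1108.5779.

\bibitem[Na]{Na} I. Nakai, Separatrices for non solvable dynamics on $(\C,0)$, {\it Ann. Inst. Fourier} {\bf 44} (1994), 569--599.

\bibitem[RR]{RR} J. C. Rebelo and H. Reis, Discrete orbits, recurrence and solvable subgroups of $\Diff(\C^2,0)$, arXiv:1406.0461.

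\bibitem[Ri]{Ri} J. Rib\'on, Recurrent orbits of subgroups of local complex analytic diffeomorphisms, arXiv:1509.01153.

\bibitem[Ri2]{Ri2} J. Rib\'on, Stability of closed leaves holomorphic foliations via torsion behavior of groups of germs, arXiv:2609.16234.

\bibitem[Sh]{Sh} A. A. Shcherbakov, On the density of an orbit of a pseudogroup of conformal mappings and a generalization of the Hudai-Verenov theorem, {\it Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1982), no.~4, 10--15.

\end{thebibliography}

\end{document}
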